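\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{Short proofs of the heavy lines theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Lbd}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\Ubd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

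\begin{document}

\begin{abstract}
A line is $s$-heavy for a planar set $K$ if it meets $K$ in dimension at least $s$. D\k{a}browski, Orponen, and Wang proved two theorems on the part of $K$ covered by the $s$-heavy lines with a given direction. We give short, self-contained proofs of both.

The first theorem provides compact $t$-dimensional sets for which this part has dimension $\min\{2t-3s,t\}$ in every direction. We build such sets from arithmetic progressions, with no Diophantine approximation, and obtain both the lower and the upper bound directly from the construction.

The second theorem bounds the dimension by $\max\{t-s,0\}$ in almost every direction when $K$ is sub-uniformly distributed. We derive it from Plancherel's theorem and the fact that an unbounded sequence has infinitely many records.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

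Write $\ell_{e,z}$ for the line through $z\in\R^2$ with direction $e\in S^1$. The background to this paper is the following theorem from \cite{Mar}, see also \cite[Theorem 6.9]{Mat}.

\begin{thm}[Marstrand]
If $1<t\le 2$ and $B\subset\R^2$ is a Borel set of finite $\mathcal{H}^t$ measure, then for almost every $e\in S^1$ the slice $B\cap\ell_{e,z}$ has dimension $t-1$ for $\mathcal{H}^t$ almost every $z\in B$.
\end{thm}

Mattila \cite[Section 6.4]{Mat} asked about the dimension of the set of points $z$ whose slice is too large. We use the terminology of D\k{a}browski, Orponen, and Wang \cite{DOW}.

\begin{definition}
Let $K\subset\R^2$ and $s>0$. A line $\ell$ is \emph{$s$-heavy} for $K$ if $\Hd(K\cap\ell)\ge s$. Put
\[
H(K,e,s):=\{z\in K:\ell_{e,z}\text{ is $s$-heavy for }K\},
\]
and let $H(K,e)$ be the union of these sets over $s>\max\{\Hd K-1,0\}$. The essential suprema over $e\in S^1$ of $\Hd H(K,e,s)$ and $\Hd H(K,e)$ are denoted $\mathfrak{h}(K,s)$ and $\mathfrak{h}(K)$.
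\end{definition}

D\k{a}browski \cite{Dab} showed that $\mathfrak{h}(K)\le 1$ for compact Ahlfors-regular sets. For general sets of dimension $t\in(1,2]$, the Furstenberg set theorem of Ren and Wang \cite{RW} quickly implies
\begin{equation}\label{e:general}
\mathfrak{h}(K,s)\le\min\{2t-3s,t\},\qquad t-1<s\le\tfrac13(2t-1),
\end{equation}
see \cite[Proposition 1.7]{DOW}. We neither use nor reprove \eqref{e:general}. Our first aim is a new proof of \cite[Theorem 1.8]{DOW}, which shows that this bound is attained.

\begin{thm}[D\k{a}browski--Orponen--Wang]\label{t:example}
Let $1<t\le 2$ and $t-1\le s\le\frac13(2t-1)$. There is a compact set $K\subset\R^2$ with $\Hd K=t$ such that
\begin{equation}\label{e:example}
\Hd H(K,e,s)=\min\{2t-3s,t\}\qquad\text{for all }e\in S^1.
\end{equation}
In particular, $\mathfrak{h}(K,s)=\min\{2t-3s,t\}$.
\end{thm}

The original construction takes place in the space of lines. It rests on the projections of a sheared square lattice and on the distribution of Farey fractions, and it follows nested families of tubes from scale to scale. We use a rectangular grid instead. Its one relevant property is a one-line identity (Lemma \ref{l:block}). All our sets are given by explicit formulae, and a single lemma gives every lower bound on dimension.

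\begin{remark}
The argument in \cite[Section 5]{DOW} verifies the inequality ``$\ge$'' in \eqref{e:example}. When $2t-3s<t$, the reverse inequality comes from \eqref{e:general}, which applies to almost every $e$ and to $s>t-1$. Our set is arranged so that all its $s$-heavy lines then pass through one small set. This yields ``$\le$'' for every $e$, also at $s=t-1$, without the Ren--Wang theorem.
\end{remark}

\subsection{Sub-uniformly distributed sets}
Let $|K|_r$ be the number of dyadic squares of side $r$ which meet $K$. The following class, introduced in \cite{DOW}, contains the bounded Ahlfors-regular sets.

\begin{definition}
A bounded set $K\subset\R^2$ is \emph{sub-uniformly distributed} if, for some $C>0$,
\[
|K|_R\cdot|K\cap Q|_r\le C|K|_r
\]
for all dyadic scales $r\le R$ and all dyadic squares $Q$ of side $R$.
\end{definition}

Our second aim is a new proof of \cite[Theorem 1.15]{DOW}, together with the box-dimension refinements given in Section 4 of that paper.

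\begin{thm}[D\k{a}browski--Orponen--Wang]\label{t:uniform}
Suppose that $K\subset\R^2$ is a compact sub-uniformly distributed set of Hausdorff dimension $t\in(0,2)$. Then
\[
\mathfrak{h}(K,s)\le\max\{t-s,0\},\qquad \max\{t-1,0\}<s\le 1,
\]
and $\mathfrak{h}(K)\le 1$. These bounds persist if the slices $K\cap\ell$ are measured by $\Lbd$ in place of $\Hd$. If $K$ is Ahlfors-regular, they persist also for $\Ubd$.
\end{thm}

The proof in \cite{DOW} splits the heavy tubes into uniform subfamilies, iterates the high-low inequality of Guth, Solomon, and Wang \cite{GSW} on each subfamily, and then estimates the Hausdorff content of a set of incidences in $\R^4$. We keep the idea of looking for a scale at which the density of incidences jumps, but we let each line choose its own scale. The three steps above then become unnecessary.

\subsection{Further literature}
Several ingredients below are borrowed. From \cite{DOW} we take the plan of uniting two sets which are sparse at different scales, the idea of perturbing a grid so that all directions occur, and Lemma \ref{l:box}, whose short proof we include. The rectangular grid is Elekes's extremal example for the Szemer\'edi--Trotter theorem \cite{Ele}. Bright and Gan \cite{BG} used such a grid for projection examples over prime fields, and lattice constructions of small Furstenberg sets go back to Wolff \cite{Wol}. Lemma \ref{l:cantor} is a variant of classical estimates for Cantor sets, compare \cite[Examples 4.6, 4.7 and 7.8]{Fal}.

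Lemma \ref{l:osc} is a form of the well-known gain of half a derivative under projections. That gain was applied to heavy slices of Ahlfors-regular sets in \cite{Dab}, by way of trace theorems and maximal functions, and to incidences by Orponen \cite{Orp1}. Among later developments, Li and Taylor \cite{LT} apply the incidence estimate of \cite{DOW} to visible parts, and Orponen \cite{Orp2} uses a related grid to construct sets with large visible parts.

\section{Notation and preliminaries}

\begin{notation}
We write $a\lesssim b$ if $a$ is at most a constant multiple of $b$. The constant is absolute, except that in Section \ref{s:uniform} it may depend on the sub-uniformity constant $C$. Further dependence is shown by a subscript. The family of half-open dyadic intervals of length $\Delta$ is $\mathcal{D}_\Delta$, and $\langle g\rangle_I$ is the mean of a function $g$ over an interval $I$.
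\end{notation}

\begin{notation}
For $e\in S^1$, let $e^\perp$ be $e$ rotated by a right angle, and let $\pi_e(z):=z\cdot e^\perp$. If $f$ is a bounded, compactly supported Borel function on $\R^2$, then
\[
f_e(w):=\int_\R f(we^\perp+ve)\,dv,\qquad w\in\R.
\]
By Fubini's theorem, $\int_I f_e=\int_{\pi_e^{-1}(I)}f$ and $\widehat{f_e}(\rho)=\hat f(\rho e^\perp)$.
\end{notation}

We need only textbook facts about dimension \cite{Fal}. Hausdorff dimension is countably stable, does not increase under Lipschitz maps, and satisfies $\Hd E\le\Lbd E$ and $\Hd(E\times\R)\le\Hd E+1$. If $E$ carries a probability measure giving mass $O(r^u)$ to all small balls of radius $r$, then $\Hd E\ge u$ (the mass distribution principle).

\section{An oscillation estimate}

This is the only place where the Fourier transform is used.

\begin{lemma}\label{l:osc}
Let $f\colon\R^2\to\R$ be bounded, Borel and compactly supported, and let $\Delta\in 2^{-\N}$. Then
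\[
\int_{S^1}\sum_{J\in\mathcal{D}_\Delta}\int_J|f_e-\langle f_e\rangle_J|^2\,dw\,de\lesssim\Delta\|f\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $g\in L^2(\R)$. By Cauchy--Schwarz, Plancherel, and $|\exp(i\theta)-1|^2\le 2|\theta|$,
\[
\sum_{J\in\mathcal{D}_\Delta}\int_J|g-\langle g\rangle_J|^2
\le\frac1\Delta\int_{-\Delta}^{\Delta}\|g-g(\cdot+h)\|_2^2\,dh
\lesssim\Delta\int_\R|\hat g(\rho)|^2|\rho|\,d\rho.
\]
Take $g=f_e$ and integrate in $e$. In polar coordinates,
\[
\int_{S^1}\int_\R|\hat f(\rho e^\perp)|^2|\rho|\,d\rho\,de=2\|f\|_2^2.\qedhere
\]
\end{proof}

\section{Heavy lines for sub-uniformly distributed sets}\label{s:uniform}

In this section $K\subset\R^2$ is non-empty, compact and sub-uniformly distributed. A set of diameter at most $6R$ meets boundedly many dyadic squares of side $R$. Hence, for dyadic $r\le R$,
\begin{equation}\label{e:sub}
|K\cap B|_r\lesssim|K|_r/|K|_R\qquad\text{whenever }\diam B\le 6R.
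\end{equation}

\begin{lemma}\label{l:box}
We have $\Lbd K=\Hd K$.
\end{lemma}

\begin{proof}
Let $0<u<\Lbd K$, so that $|K|_R\ge R^{-u}$ for all small $R$. Cover $K$ by open discs $B_i$ with small dyadic radii $R_i$. By compactness we may assume that the cover is finite. With $r:=\min R_i$, estimate \eqref{e:sub} gives
\[
|K|_r\le\sum_i|K\cap B_i|_r\lesssim|K|_r\sum_iR_i^u.
\]
Thus $\sum_iR_i^u\gtrsim 1$ for every such cover, and $\Hd K\ge u$.
\end{proof}

\begin{proposition}\label{p:records}
Let $\kappa>0$. For almost every $e\in S^1$, the set
\[
E(e,\kappa):=\Big\{z\in K:\sup_{\delta\in 2^{-\N}}\delta^{\kappa-1}\frac{|K\cap\ell_{e,z}|_\delta}{|K|_\delta}=\infty\Big\}
\]
has Hausdorff dimension at most $\max\{1-\kappa,0\}$.
\end{proposition}

\begin{proof}
Let $\lambda\ge 2$ be a power of two, to be fixed shortly. Put $\Delta_j:=\lambda^{-j}$ and $N_j:=|K|_{\Delta_j}$. Let $U_j$ be the open $4\Delta_j$-neighbourhood of $K$, and define
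\[
f_j:=\frac{\mathbf{1}_{U_j}}{\Delta_j^2N_j},\qquad\text{so that}\qquad\|f_j\|_2^2\lesssim\frac{1}{\Delta_j^2N_j}.
\]
We write $f_{j,e}:=(f_j)_e$, and $D_e(I):=\langle f_{j,e}\rangle_I$ for $I\in\mathcal{D}_{\Delta_j}$.

\subsubsection*{Two consequences of the definitions}
The squares in this proof may have any orientation. A square of side $\Delta_j$ which meets $K$ lies in $U_j$, so $f_j$ has integral $1/N_j$ over it. Tile the strip $\pi_e^{-1}(I)$, $I\in\mathcal{D}_{\Delta_j}$, by such squares. Since $f_j$ has integral $\Delta_jD_e(I)$ over the strip,
\begin{equation}\label{e:cover}
K\cap\pi_e^{-1}(I)\text{ is covered by at most $\Delta_jN_jD_e(I)$ squares of side $\Delta_j$.}
\end{equation}

Next, let $Q$ be a square of side $\Delta_{j-1}$ which meets $U_j$. Then $Q\subset U_{j-1}$. Applying \eqref{e:sub} to the $2\Delta_{j-1}$-neighbourhood $B$ of $Q$, we get
\[
\int_Qf_j\lesssim\frac{|K\cap B|_{\Delta_j}}{N_j}\lesssim\frac{1}{N_{j-1}}=\int_Qf_{j-1}.
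\]
Summing along a strip gives
\begin{equation}\label{e:parent}
\langle f_{j,e}\rangle_J\le C_1D_e(J),\qquad J\in\mathcal{D}_{\Delta_{j-1}},
\end{equation}
where $C_1$ does not depend on $\lambda$. We now fix $\lambda$ so that $\lambda^\kappa\ge 2C_1$.

\subsubsection*{Jumps are rare}
For $j\ge 1$, call $I\in\mathcal{D}_{\Delta_j}$ a \emph{jump} in direction $e$ if
\[
\Delta_j^\kappa D_e(I)\ge\max\{1,\Delta_{j-1}^\kappa D_e(J)\},\qquad\text{where }I\subset J\in\mathcal{D}_{\Delta_{j-1}}.
\]
For a jump, \eqref{e:parent} gives $\langle f_{j,e}\rangle_J\le\frac12D_e(I)$. By Cauchy--Schwarz,
\[
\int_I|f_{j,e}-\langle f_{j,e}\rangle_J|^2\ge\tfrac14\Delta_jD_e(I)^2\ge\tfrac14\Delta_j^{1-\kappa}D_e(I).
\]
Let $E_j(e)$ be the set of $z\in K$ such that $\pi_e(z)$ lies in a jump of length $\Delta_j$. By \eqref{e:cover}, the number of squares of side $\Delta_j$ needed to cover $E_j(e)$ is at most
\[
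M_j(e):=4\Delta_j^\kappa N_j\sum_{J\in\mathcal{D}_{\Delta_{j-1}}}\int_J|f_{j,e}-\langle f_{j,e}\rangle_J|^2.
\]
Lemma \ref{l:osc} yields
\[
\int_{S^1}M_j(e)\,de\lesssim\Delta_j^\kappa N_j\Delta_{j-1}\|f_j\|_2^2\lesssim_\lambda\Delta_j^{\kappa-1}.
\]
So, for almost every $e$, the series $\sum_j\Delta_j^uM_j(e)$ converges for all rational $u>1-\kappa$. For these $e$, the set of points lying in infinitely many $E_j(e)$ has dimension at most $\max\{1-\kappa,0\}$.

\subsubsection*{Heavy lines jump infinitely often}
Let $z\in E(e,\kappa)$, and let $I_j\in\mathcal{D}_{\Delta_j}$ contain $\pi_e(z)$. Covering numbers change by a factor of at most $\lambda^2$ between the scales $\Delta_{j-1}$ and $\Delta_j$. Therefore the supremum defining $E(e,\kappa)$ remains infinite along the scales $\Delta_j$. By \eqref{e:cover},
\[
\Delta_j^{\kappa-1}\frac{|K\cap\ell_{e,z}|_{\Delta_j}}{N_j}\lesssim\Delta_j^\kappa D_e(I_j).
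\]
The sequence on the right is thus unbounded. Infinitely many of its terms exceed both $1$ and all earlier terms, and each such $I_j$ is a jump. Hence $z$ lies in infinitely many $E_j(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uniform}]
Choose $\kappa,\eta>0$ with $\kappa+2\eta<1+s-t$. Let $z\in K$ satisfy $\Lbd(K\cap\ell_{e,z})\ge s$, as every $z\in H(K,e,s)$ does. Consider the inequalities
\[
|K\cap\ell_{e,z}|_\delta\ge\delta^{-s+\eta}\qquad\text{and}\qquad|K|_\delta\le\delta^{-t-\eta}.
\]
The first holds for all small $\delta\in 2^{-\N}$. The second holds for infinitely many, by Lemma \ref{l:box}. If instead $K$ is Ahlfors-regular and $\Ubd(K\cap\ell_{e,z})\ge s$, then the first holds for infinitely many $\delta$ and the second for all small $\delta$.

In either case both hold along a sequence $\delta\to 0$, so $z\in E(e,\kappa)$. Proposition \ref{p:records}, applied to a sequence $\kappa\nearrow 1+s-t$, gives the bound $\max\{t-s,0\}$. Finally, $\mathfrak{h}(K)\le 1$ follows by taking a union over rational $s>\max\{t-1,0\}$.
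\end{proof}

\section{The sharpness examples}

We turn to Theorem \ref{t:example}. Fix $s$ and $t$ as in its statement, and set
\[
\tau:=\min\{2t-3s,t\},\qquad\alpha:=\tau-1,\qquad\beta:=\tfrac12(\tau-s).
\]
The hypotheses give $0<s\le 1\le\tau$ and $\tau+s\le 2t-2s\le 2$. Consequently
\begin{equation}\label{e:exponents}
0\le\alpha\le\beta\le 1-s,\qquad s+2\beta-1=\alpha,\qquad\max\{\tau,2s+\beta\}=t\le 1+s.
\end{equation}

We work at the scales $\delta_n:=2^{-n!}$, and write $\epsilon_n:=\delta_{n-1}^2=\delta_n^{2/n}$. For $u\in[0,1]$, a closed set $S\subset\R$ is \emph{$(n,u)$-dense} if every real number is within distance $2\epsilon_n\delta_n^u$ of $S$. The basic example is the progression
\[
Z_n(u):=\epsilon_n\delta_n^u\Z.
\]
The whole line $\R$ is $(n,1)$-dense. Lower bounds for dimension will come from the following lemma.

\begin{lemma}\label{l:cantor}
Let $d\in\{1,2\}$, $N\ge 3$, $w\in\R^d$ and $u\ge 0$. For $n>N$ and $1\le i\le d$, let $S_{n,i}$ be $(n,u_{n,i})$-dense, where $\sum_iu_{n,i}\ge u$ for each $n$. Then
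\[
E:=\{z\in\R^d:|z_i-w_i|\le\delta_N\text{ and }\dist(z_i,S_{n,i})\le\delta_n\text{ for all $i$ and all }n>N\}
\]
is non-empty, and $\Hd E\ge u$.
\end{lemma}

\begin{proof}
We use the maximum norm, and construct a random point of $E$. Let $\xi_{n,i}$ be independent and uniformly distributed on $[-\frac12\delta_{n-1},\frac12\delta_{n-1}]$. Start from $z^N:=w$, and let $z_i^n$ be the point of $S_{n,i}$ nearest to $z_i^{n-1}+\xi_{n,i}$ (the left one, if there are two). Then $|z^n-z^{n-1}|\le\frac34\delta_{n-1}$ and $\delta_n\le\frac14\delta_{n-1}$. So $z^n$ converges to a point $z$ with $|z-z^n|\le\delta_n$ for all $n\ge N$, and $z\in E$.

Fix $p\in\R^d$ and $\delta_n\le r\le\delta_{n-1}$. Given $z^{n-1}$, the event $|z^n-p|\le 2r$ confines each $\xi_{n,i}$ to an interval of length
\[
4r+4\epsilon_n\delta_n^{u_{n,i}}\le 8\delta_{n-1}(r/\delta_{n-1})^{u_{n,i}}.
\]
Hence
\begin{equation}\label{e:step}
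\mathbb{P}\big(|z^n-p|\le 2r\mid z^{n-1}\big)\lesssim(r/\delta_{n-1})^u.
\end{equation}
Now let $n\ge N+2$. If $|z-p|\le r$, then $|z^{n-1}-p|\le 2\delta_{n-1}$ and $|z^n-p|\le 2r$. Using \eqref{e:step} at both steps, and $\delta_{n-2}\ge r^{1/(n-1)}$, we obtain
\[
\mathbb{P}(|z-p|\le r)\lesssim\Big(\frac{\delta_{n-1}}{\delta_{n-2}}\Big)^u\Big(\frac{r}{\delta_{n-1}}\Big)^u\le r^{u-u/(n-1)}.
\]
Since $n\to\infty$ as $r\to 0$, the mass distribution principle gives $\Hd E\ge u$.
\end{proof}

Upper bounds will come from a trivial count. Inside a fixed bounded interval,
\begin{equation}\label{e:count}
\begin{gathered}
\text{the $5\delta_n$-neighbourhood of a progression with step at least $\epsilon_n^2\delta_n^u$}\\
\text{is covered by $O(\delta_n^{-u-4/n})$ intervals of length $\delta_n$.}
\end{gathered}
\end{equation}

\subsection{The building block}
For $n\ge 4$ and $c\in\R$, put $g:=\epsilon_n\delta_n^s$ and $h:=\epsilon_n\delta_n^\beta$, and define
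\[
X_n:=\frac{\delta_n}{h}+g\Z,\qquad Y_n:=gh\Z,\qquad A_n(c):=\Big\{h\Big\lfloor\frac{y-c}{\delta_n}\Big\rfloor:y\in Y_n\Big\}.
\]
Clearly $X_n$ is $(n,s)$-dense and $Y_n$ is $(n,s+\beta)$-dense. The shift in $X_n$ ensures that many lines through \emph{each} point $(0,c)$ follow the grid $X_n\times Y_n$.

\begin{lemma}\label{l:block}
The set $A_n(c)$ is $(n,\alpha)$-dense, and
\[
\dist(c+ax,Y_n)\le\delta_n,\qquad a\in A_n(c),\ x\in X_n.
\]
\end{lemma}

\begin{proof}
The numbers $h(y-c)/\delta_n$, $y\in Y_n$, form a progression with step $gh^2/\delta_n=\epsilon_n^3\delta_n^\alpha$. Each is within $h\le\epsilon_n\delta_n^\alpha$ of $A_n(c)$, which proves the first claim. For the second, write $a=hk$ with $k=\lfloor(y-c)/\delta_n\rfloor$ and $y\in Y_n$, and write $x=\delta_n/h+gm$ with $m\in\Z$. Then
\[
c+ax=(c+k\delta_n)+ghkm.
\]
The first term is within $\delta_n$ of $y\in gh\Z$, and the second lies in $gh\Z$.
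\end{proof}

\subsection{The general idea}
Write $L_{a,c}$ for the line $y=c+ax$. We first build a set $K_0$ with many heavy lines through each point $(0,c)$, $c\in[0,1]$. A projective map will then make these lines parallel.

The set $K_0$ has three parts. A sequence of sets $F_j$ makes the lines heavy, and a set $G$ is there to be covered by them. The $F_j$ accumulate on a small set $\{1\}\times P$. Since no single $F_j$ makes a non-horizontal line $s$-heavy, the heavy lines will be forced through $\{1\}\times P$.

The scales take turns according to the residue of $n$ modulo $3$, and all congruences below are modulo $3$. The grid of Lemma \ref{l:block} is used when $n\equiv 0$, the set $P$ is sparse when $n\equiv 1$, and $G$ is sparse when $n\equiv 2$.

\subsection{The lines and the set $G$}
For $c\in[0,1]$, define the following compact sets, where $n$ ranges over the integers $n\ge 4$:
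\begin{align*}
P&:=\{y\in[1,3]:\dist(y,Z_n(\alpha))\le\delta_n\text{ for }n\equiv 1\},\\
W&:=\{y\in[2,3]:\dist(y,Z_n(\alpha))\le\delta_n\text{ for }n\equiv 2\},\\
A(c)&:=\{a\in[1,2]:c+a\in P,\text{ and }\dist(a,A_n(c))\le\delta_n\text{ for }n\equiv 0\},\\
G&:=[\tfrac12,3]\times W.
\end{align*}
By \eqref{e:count}, $\Hd P\le\alpha$ and $\Hd W\le\alpha$. Thus $\Hd G\le\tau$.

\begin{proposition}\label{p:G}
For every $c\in[0,1]$, the lines $L_{a,c}$ with $a\in A(c)$ cover a subset of $G$ of dimension at least $\tau$. In particular, $\Hd G=\tau$ and $P\neq\emptyset$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:cantor} with $N=3$, $w=(\frac32,\frac52)$, and
\[
(S_{n,1},S_{n,2})=(A_n(c),\R),\quad(Z_n(\alpha)-c,\R),\quad(\R,Z_n(\alpha))
\]
for $n\equiv 0,1,2$, respectively. In each case the exponents add up to $1+\alpha=\tau$, so $\Hd(A(c)\times W)\ge\tau$. The map $(a,y)\mapsto((y-c)/a,y)$ is bi-Lipschitz on $[1,2]\times[2,3]$, and it sends $(a,y)\in A(c)\times W$ to a point of $G\cap L_{a,c}$.
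\end{proof}

\subsection{The sets $F_j$}
For $j\ge 3$, put $s_j:=(1-1/j)s$. Let $F_j$ be the compact set of points $(x,y)$ such that
\begin{itemize}
\item[(F1)] $|x-1|\le\delta_j$ and $\dist(y,P)\le 5\delta_j$,
\item[(F2)] $\dist(x,X_n)\le\delta_n$ and $\dist(y,Y_n)\le 5\delta_n$ for all $n>j$ with $n\equiv 0$,
\item[(F3)] $\dist(y,Z_n(s_j))\le 5\delta_n$ for all $n>j$ with $n\equiv 1$.
\end{itemize}

\begin{proposition}\label{p:F}
The sets $F_j$ have the following properties.
\begin{itemize}
\item[(a)] $\min\{2s+\beta,1+s_j\}\le\Hd F_j\le 2s+\beta$.
\item[(b)] $\Hd(F_j\cap L_{a,c})\ge s_j$ for all $c\in[0,1]$ and $a\in A(c)$.
\item[(c)] $\Hd(F_j\cap\ell)\le s_j$ for every non-horizontal line $\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By (F2) and \eqref{e:count}, $F_j$ is covered by $O(\delta_n^{-2s-\beta-8/n})$ squares of side $\delta_n$ for all large $n\equiv 0$. This gives the upper bound. For the lower bound, apply Lemma \ref{l:cantor} with $N=j$, any $w\in\{1\}\times P$, and the pairs $(X_n,Y_n)$, $(\R,Z_n(s_j))$, $(\R,\R)$ for $n\equiv 0,1,2$.

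(b) Apply Lemma \ref{l:cantor} with $d=1$, $N=j$, $w=1$, and the sets $X_n$, $(Z_n(s_j)-c)/a$, $\R$ for $n\equiv 0,1,2$. All of them are $(n,s_j)$-dense, because $s_j\le s$ and $a\ge 1$. We obtain a set $E\subset\R$ with $\Hd E\ge s_j$, and it suffices to check that $(x,c+ax)\in F_j$ for $x\in E$.

Conditions (F1) and (F3) hold since $c+a\in P$ and $a\le 2$. For (F2), let $n>j$ with $n\equiv 0$, and pick $x'\in X_n$ and $a'\in A_n(c)$ within $\delta_n$ of $x$ and $a$. Then $|x'|\le 2$, and Lemma \ref{l:block} gives
\[
\dist(c+ax,Y_n)\le\dist(c+a'x',Y_n)+a|x-x'|+|x'||a-a'|\le 5\delta_n.
\]

(c) By (F3) and \eqref{e:count}, the projection of $F_j$ to the $y$-axis has dimension at most $s_j$. This projection is bi-Lipschitz on $\ell$.
\end{proof}

\subsection{Conclusion of the proof}
Define
\[
K_0:=G\cup(\{1\}\times P)\cup\bigcup_{j\ge 3}F_j\subset[\tfrac12,3]\times\R.
\]
By (F1), $F_j$ lies in the $6\delta_j$-neighbourhood of $\{1\}\times P$. So $K_0$ is compact, and every line which meets infinitely many $F_j$ also meets $\{1\}\times P$. We record three properties.
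\begin{itemize}
\item[(K1)] $\Hd K_0=t$.
\item[(K2)] For each $c\in[0,1]$, the $s$-heavy lines of the form $L_{a,c}$ cover a subset of $K_0$ of dimension at least $\tau$.
\item[(K3)] If $\tau<t$, then every $s$-heavy line for $K_0$ is horizontal or meets $\{1\}\times P$.
\end{itemize}
Since $2s+\beta\le 1+s$, Proposition \ref{p:F}(a) gives $\sup_j\Hd F_j=2s+\beta$. Hence $\Hd K_0=\max\{\tau,2s+\beta\}=t$ by \eqref{e:exponents}, which is (K1). Proposition \ref{p:F}(b) shows that $L_{a,c}$ is $s$-heavy whenever $a\in A(c)$, so (K2) follows from Proposition \ref{p:G}.

For (K3), note that $\tau<t$ implies $\alpha<t-1\le s$. A non-horizontal line meets $G\cup(\{1\}\times P)$ in dimension at most $\alpha<s$, and meets each $F_j$ in dimension at most $s_j<s$. If it is $s$-heavy, it must therefore meet infinitely many $F_j$, and so it meets $\{1\}\times P$.

\begin{proof}[Proof of Theorem \ref{t:example}]
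The map $\Phi(x,y):=(1/x,y/x)$ is a smooth involution of the half-plane $\{x>0\}$, so it preserves Hausdorff dimension. Within this half-plane it maps vertical lines to vertical lines, and
\[
\text{the line }y=c+ax\quad\text{to}\quad\text{the line }y=a+cx.
\]
In particular, it maps horizontal lines to lines through the origin. It also fixes every point of $\{1\}\times P$. Let $K$ be the union of the four rotations of $\Phi(K_0)$ about the origin through the angles $0,\frac\pi4,\frac\pi2,\frac{3\pi}4$. Then $K$ is compact, and $\Hd K=t$ by (K1).

By (K2), $\Hd H(\Phi(K_0),e,s)\ge\tau$ whenever $e$ has slope $c\in[0,1]$. The four rotations of these directions exhaust $S^1$. Hence $\Hd H(K,e,s)\ge\tau$ for all $e\in S^1$.

The reverse inequality is trivial if $\tau=t$, so assume that $\tau<t$. Let $\Pi$ consist of the origin and the four rotations of $\{1\}\times P$, so that $\Hd\Pi\le\alpha$. A line which is $s$-heavy for $K$ is $s$-heavy for one of the four copies of $\Phi(K_0)$, and by (K3) it meets $\Pi$. Thus $H(K,e,s)\subset\Pi+\R e$, and
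\[
\Hd H(K,e,s)\le\Hd(\Pi\times\R)\le\alpha+1=\tau,\qquad e\in S^1.\qedhere
\]
\end{proof}

\end{document}
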